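# Exact Bounds on the Energy Gap of Strongly Coupled Electronic Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $k=0$ out-of-phase gap of a classical electronic bilayer, defined by the third frequency-moment sum rule with exact pair correlations, stays positive in the thermodynamic limit at every coupling $\Gamma\ge1$ and every layer separation $d$. The gap exceeds the nominal plasma frequency at small $d$, is nonmonotonic at strong coupling, and has a universal asymptotic lower bound at large $d$. It obeys a sum rule in $d$, and a finite fraction of the exact spectral weight remains at finite frequency as $k\to0$.

---

Two parallel electron layers can oscillate together or against each other. In the random phase approximation (RPA) the out-of-phase oscillation is acoustic [1], because two uniform sheets slide freely. Correlations between the layers can supply a restoring force, and with it an energy gap. That gap is the subject of this Letter.

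The static correlations depend on the ratio of the separation $d$ to the Wigner-Seitz radius $a$. The solid passes through several staggered lattices [2], and hypernetted chain (HNC) calculations show related changes in the liquid [3].

On the dynamical side, the gap was predicted in the Quasi Localized Charge Approximation (QLCA) [4]. Kalman, Valtchinov and Golden [5] evaluated it with HNC correlations. They found a small unexplained upturn at short separations and a negligible value beyond $1.5a$. Gapped modes have since been seen in molecular dynamics [6] and in dusty plasmas [7], and the formulas have been extended to quantum bilayers [8,9]. Two questions remain. First, the gap is an integral with a sign-changing kernel, and it has been evaluated only with approximate or simulated correlations. We know of no proof that it survives the thermodynamic limit. Second, a frequency moment need not represent appreciable spectral weight, and Ortner [10] has argued that the long-wavelength spectrum is acoustic after all.

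Here we settle the first question, and the question of weight, for the model of Ref. [5] without any closure. The main result is that the gap $\Omega$ satisfies

$$
\Omega^2\ \ge\ \frac{c\,\omega_0^2}{\Gamma\,(1+d/a)^4}\qquad(\Gamma\ge1,\ d\ge0), \tag{1}
$$

and that $c$ may be taken arbitrarily close to $\pi^4/960$ at large $d$. Here $\Gamma=e^2/(aT)$, $\omega_0^2=2\pi ne^2/(ma)$, and $n=1/(\pi a^2)$ is the density of one layer. Throughout, $\Gamma\ge1$, and the particle number exceeds a threshold that may depend on $d$ but not on $\Gamma$. The letters $c,C$ denote positive constants independent of $\Gamma$, $d$ and the particle number.

The model consists of (i) $N$ classical charges per layer, with neutralizing backgrounds, in a periodic square of area $A=L^2$; (ii) no tunneling or impurities; (iii) the canonical distribution $\propto e^{-\Gamma U}$. We set $a=e=m=1$, so that $n=1/\pi$ and $\omega_0^2=2$. Let $v_z=(r^2+z^2)^{-1/2}$, with transform $\hat v_z=2\pi e^{-qz}/q$, and let $\varphi_z$ be its periodic version with the $q=0$ term removed. Then $U=\sum_{i<j}\varphi_{z_{ij}}(\mathbf r_i-\mathbf r_j)$ with $z_{ij}=0$ or $d$, and

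$$
\varphi_z-\varphi_{z+h}=\sum_{\rm images}(v_z-v_{z+h})-\frac{2\pi h}{A}. \tag{2}
$$

Second and higher derivatives of $\varphi_z$ are absolutely convergent image sums. We write $R$ for the three-dimensional distance, and sums of $v_z$ or of powers of $R$ include all images of the other particles. The mean of a sum over the opposite layer is denoted by $[f]=n\int g_{12}f\,d^2r$. The gap formula, Eq. (7) of Ref. [5], reads in real space

$$
\Omega^2=[\nabla^2v_d]=\sigma-3d^2[R^{-5}]=\frac{\Gamma}{N}\langle|\mathbf F|^2\rangle,\qquad \sigma(d)=[R^{-3}]. \tag{3}
$$

Here $-\mathbf F=-\sum_{i\in1}\nabla_iU$ is the lateral force on layer 1, and the last form follows by partial integration. Thus $\Omega^2\ge0$, and the task is to show that $\langle|\mathbf F|^2\rangle$ is extensive. Three exact relations will be used.

The first limits the local density. It adapts Lieb's separation argument (see [11]) and Thoma's isotropic averaging [12]. Displacing particle $i$ by $\mathbf y$ preserves volume, so $\langle e^{-\Gamma\Delta U}\rangle=1$. Average $\Delta U$ over $\mathbf y$ with the density $h/[2\pi(y^2+h^2)^{3/2}]$, whose transform is $e^{-qh}$. This turns each $\varphi_z$ involving $i$ into $\varphi_{z+h}$. Jensen's inequality and Eq. (2) give

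$$
\langle e^{\Gamma Q_i}\rangle\le e^{4\Gamma h},\qquad Q_i=\sum_{j\ne i}(v_{z_{ij}}-v_{z_{ij}+h}). \tag{4}
$$

Each term of $Q_i$ is at least $h^2/[2R(R+h)^2]$. Therefore $M_i(h)=\sum_j\min(R_{ij}^{-1},h^2R_{ij}^{-3})$ is at most $8Q_i$, and

$$
\langle M_i(h)\rangle\le32h,\qquad \|M_i(h)\|_p\le32h+C_p , \tag{5}
$$

where $\|X\|_p=\langle|X|^p\rangle^{1/p}$. In particular, every moment of $\sum_jR_{ij}^{-3}$ and $\sum_jR_{ij}^{-5}$ is bounded uniformly.

For $d$ bounded away from zero, a disc $\mathcal D$ of radius $O(d)$, and a translation-invariant one-particle quantity $X_i\ge0$, we also have

$$
\Big\|\sum_{i\in\mathcal D}X_i\Big\|_p\le Cd^2\|X_i\|_{2p}. \tag{6}
$$

Indeed, for any $i\in\mathcal D$ the disc holds at most $\nu_i=1+CdM_i(Cd)$ particles. The $p$th power of the sum is then at most $\sum_{i\in\mathcal D}\nu_i^{p-1}X_i^p$. Translation invariance, Schwarz's inequality and Eq. (5) give Eq. (6).

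The second relation follows from Laplace's equation, $\partial_d^2\varphi_d=-\nabla^2\varphi_d$. By Eq. (2), $\langle\partial_dU\rangle=N(2-d\sigma)$. One more derivative gives

$$
\partial_d(d\sigma)=\Omega^2+\frac{\Gamma}{N}\,{\rm Var}(\partial_dU). \tag{7}
$$

Hence $d\sigma$ is nondecreasing. With Eq. (3), we also get $\partial_d\sigma\ge-3d[R^{-5}]\ge-Cd$. At fixed $N$ these averages are continuous at $d=0$.

The third relation is partial integration along a smooth displacement field $\psi$, which may differ between the layers. Put $D_\psi=\sum_i\psi_i\cdot\nabla_i$ and $\ell_\psi=\Gamma D_\psi U-\sum_i(\nabla\cdot\psi)_i$. The Boltzmann factor vanishes faster than any power at the singularities of $U$, so

$$
\langle\ell_\psi X\rangle=\langle D_\psi X\rangle. \tag{8}
$$

With the Hessian $H(\psi,\chi)=\sum_{i<j}(\psi_i-\psi_j)\cdot\nabla\nabla\varphi_{z_{ij}}\cdot(\chi_i-\chi_j)$, differentiation gives

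$$
D_\psi\ell_\chi=\Gamma H(\psi,\chi)+\ell_{\psi\cdot\nabla\chi}+\sum_i{\rm tr}(\nabla\psi\nabla\chi)_i , \tag{9}
$$

$$
\langle\ell_\psi^2\rangle=\Big\langle\Gamma H(\psi,\psi)+\sum_i{\rm tr}(\nabla\psi\nabla\psi)_i\Big\rangle . \tag{10}
$$

The properties of the gap now follow.

**1.** *At every coupling, in physical units,*

$$
\int_0^\infty\Omega^2(z)\,dz\le\frac{2\pi ne^2}{m}=\omega_0^2a . \tag{11}
$$

At fixed $N$, $\partial_dU\to0$ uniformly as $d\to\infty$, so $d\sigma\to2$. Integrating Eq. (7) proves the claim. The same proof applies to the quantum bilayer at $T>0$, with $\Omega^2=[\nabla^2v_d]$. There the variance term is replaced by a nonnegative static susceptibility.

**2.** *At small separations,*

$$
\Omega^2\ge(1.063-Cd^2)\,\omega_0^2 . \tag{12}
$$

*Moreover, $\Omega^2\ge c\,\omega_0^2$ for all $d\le0.2$, however large $\Gamma$ is.*

At $d=0$, for given positions, all divisions into two layers are equally likely. Hence $\Omega^2(0)=\sigma(0)\ge\frac12\langle\sum_jR_{ij}^{-3}\rangle$, where $j$ runs over both layers. We use a standard positivity bound (cf. [13]). A Gaussian has a positive transform, so keeping only its $q=0$ term gives

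$$
\Big\langle\sum_je^{-tR_{ij}^2}\Big\rangle\ge\frac2t-1-\sum_{\mathbf l\ne0}e^{-tl^2},
$$

with $\mathbf l$ the periods of the cell. Insert this in $R^{-3}=2\pi^{-1/2}\int_0^\infty t^{1/2}e^{-tR^2}dt$ and discard $t>2$:

$$
\sigma(0)\ge\frac{8\sqrt2}{3\sqrt\pi}-O(L^{-3})=2.1276\ldots-O(L^{-3}).
$$

Equation (12) follows from Eq. (3) and $\partial_d\sigma\ge-Cd$.

Fix a constant $d_0\le0.1$ such that $\Omega^2\ge2$ for $d\le d_0$. Since $\sigma\ge\Omega^2$ and $d\sigma$ is nondecreasing,

$$
\sigma(d)\ge2d_0/d\qquad(d\ge d_0). \tag{13}
$$

For $d_0\le d\le0.2$, take $h=d/100$ in Eq. (4). An opposite-layer neighbor with $R^2\le3.3d^2$ contributes at least $hd/(R+h)^3\ge4.1h$ to $Q_i$. Such a neighbor therefore exists with probability at most $e^{-\Gamma d/1000}$. For more distant neighbors $\nabla^2v_d\ge R^{-3}/11$, and in all cases $\nabla^2v_d\ge-2R^{-3}$. Schwarz's inequality then gives

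$$
\Omega^2\ge\sigma/11-Ce^{-\Gamma d_0/2000}.
$$

With Eq. (13), this proves the second claim for large $\Gamma$. Bounded $\Gamma$ is covered by item 4.

**3.** *The upturn is a property of the exact model. There are constants $d_1$ and $\Gamma_0$ such that $\Omega^2(d_1)\ge\Omega^2(0)+\omega_0^2/200$ for all $\Gamma\ge\Gamma_0$.*

Let $d\le0.2$, $u=v_0-v_d$ and $V=\sum_{i\in1,j\in2}u(\mathbf r_{ij})$. By Eq. (2), $U$ differs from its value at $d=0$ by $2Nd-V$. Integrating $\langle\partial_dU\rangle$ and using $\partial_d\sigma\ge-Cd$,

$$
\ln\langle e^{\Gamma V}\rangle_{d=0}=\Gamma N\int_0^dz\,\sigma(z)\,dz\le\tfrac12\Gamma Nd^2\,(\sigma(d)+Cd^2).
$$

To bound the left side from below, fix the positions and divide the cell into $\lfloor\sqrt N\rfloor^2$ equal squares. Pairing the particles within each square leaves at most $N$ unpaired. We can thus select $P=\lceil N/2\rceil$ disjoint pairs with $r^2\le6.3$. Each has $u\ge\frac12d^2(r^2+d^2)^{-3/2}\ge d^2/32$.

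A random division into layers splits all selected pairs with probability at least $2^{-P}$. Given this event, any other pair is split with probability at least $1/2$. Jensen's inequality yields

$$
\ln\langle e^{\Gamma V}\rangle_{d=0}\ge-P\ln2+\Gamma Pd^2/64+\Gamma(N-\tfrac12)[u]_{d=0}.
$$

Since $u\ge d^2/(2r^3)-3d^4/(8r^5)$, the two bounds give, up to terms vanishing as $N\to\infty$,

$$
\Omega^2(d)-\Omega^2(0)\ge\frac1{64}-\frac{\ln2}{\Gamma d^2}-Cd^2 . \tag{14}
$$

Choose first $d_1$ small and then $\Gamma_0$ large. By Eqs. (11) and (12), the gap falls below $\Omega(0)$ somewhere in $[d_1,d_1+1]$, so it is nonmonotonic. In this proof the rise comes from neighbors sorting into opposite layers. Reference [5] had tentatively attributed it to substitutional disorder.

**4.** *Equation (1) holds at every separation.*

By Eq. (12) we may assume $d\ge d_0$. We use a second-order variance bound of Bhattacharyya's type [14], built from displacements of both layers.

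Let $\psi=\psi_0(\mathbf r/d)$ act on layer 1 only and $\chi=\chi_0(\mathbf r/d)$ on layer 2 only, with smooth, compactly supported profiles. Denote their translates by $\psi_s,\chi_s$, put $E_s=D_{\psi_s}D_{\chi_s}$, and define

$$
B=\int_Ad^2s\,(\ell_{\psi_s}\ell_{\chi_s}-D_{\psi_s}\ell_{\chi_s}).
$$

Two uses of Eq. (8) show that $\langle XB\rangle=\int d^2s\,\langle E_sX\rangle$. Translation invariance and Schwarz's inequality then give

$$
\langle F_x^2\rangle\ge A^2\langle D_\psi D_\chi F_x\rangle^2/\langle B^2\rangle . \tag{15}
$$

For the denominator, take $X=B$, apply the product rule, and remove the undifferentiated factors $\ell$ by Eq. (8):

$$
\frac{\langle B^2\rangle}{A}=\int d^2s\,\Big\langle(D_{\psi_s}\ell_\psi)(D_{\chi_s}\ell_\chi)+(D_{\chi_s}\ell_\psi)(D_{\psi_s}\ell_\chi)+\Gamma Y_s\Big\rangle, \tag{16}
$$

$$
Y_s=(D_\psi E_sD_\chi+D_\chi E_sD_\psi-E_sD_\psi D_\chi)\,U .
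$$

Only interlayer pairs contribute to $Y_s$, and only when $s=O(d)$. Each pair term is $O(d^{-5})$, and by Eq. (6) the mean number of pairs is $O(d^4)$. Hence $|\langle Y_s\rangle|\le C/d$.

The other factors are given by Eq. (9). A pair term of $H$ is at most $C\min(1,R^2/d^2)R^{-3}$, so $|H|\le Cd^{-2}\sum_iM_i(d)$, summed over the support of one field. For $s\gg d$, only pairs joining the two supports contribute, each by $O(s^{-3})$, where $s$ is the periodic distance. Equations (5) and (6) give, for all four Hessians that occur,

$$
\|H\|_4\le Cd\,(1+s/d)^{-3}. \tag{17}
$$

The last two terms of Eq. (9) vanish unless $s=O(d)$. The field $\psi_s\cdot\nabla\psi$ is $1/d$ times a field of the same type as $\psi$, and likewise for $\chi$. By Eqs. (6), (10) and (17), these terms have $\|\cdot\|_2\le C\sqrt\Gamma$. Altogether,

$$
\langle B^2\rangle\le CA\Gamma^2d^4 .
$$

For the numerator we must locate enough interlayer pairs. The inequality $\Omega^2\ge0$ implies $[r^2R^{-5}]\ge2\sigma/3$. Pairs with $r<d/2$ contribute at most $\sigma/5$ to this average. Pairs with $r>Kd$ contribute at most $32/(Kd)$ by Eq. (5), which by Eq. (13) is below $\sigma/5$ for a large constant $K$. Since $r^2R^{-5}\le d^{-3}$, a particle has on average at least $d_0d^2/2$ opposite-layer neighbors in the annulus $d/2\le r\le Kd$. Some disc of radius $d/100$, centered at a point $\mathbf r_0$ of the annulus, therefore holds at least $cd^2$ of them.

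Take the $x$ axis along $\mathbf r_0$. Let $b\ge0$ be a smooth radial function of $r/d$, equal to 1 for $r\le d/20$ and to 0 for $r\ge d/10$. Choose $\psi=b(\mathbf r-\mathbf r_0)\hat{\mathbf y}$ and $\chi=b(\mathbf r)\hat{\mathbf y}$. Then

$$
\langle D_\psi D_\chi F_x\rangle=-n\,[(b*b)(\mathbf r-\mathbf r_0)\,\partial_x\partial_y^2\varphi_d].
$$

Within $d/5$ of $\mathbf r_0$ we have $\partial_x\partial_y^2v_d=3x(R^2-5y^2)/R^7\ge c/d^4$, while the images add only $O(L^{-4})$. On the selected disc $b*b\ge cd^2$. Hence $|\langle D_\psi D_\chi F_x\rangle|\ge c$. Equations (15) and (3) now give $\Omega^2\ge c/(\Gamma d^4)$, which proves Eq. (1).

**5.** *For every $\epsilon>0$ there is a $d_\epsilon$, independent of $\Gamma$, such that for $d\ge d_\epsilon$, in physical units,*

$$
\Omega^2\ge(1-\epsilon)\frac{\pi^4}{960}\,\frac{\omega_0^2}{\Gamma}\Big(\frac ad\Big)^4=(1-\epsilon)\frac{\pi^3T}{480\,mn\,d^4}. \tag{18}
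$$

It suffices to evaluate Eq. (15) along an arbitrary sequence with $d\to\infty$, $L/d\to\infty$ and $\Gamma\ge1$. We first show that the layers become uniform on the scale $d$.

The mean energy decreases with $\Gamma$ and vanishes at $\Gamma=0$, so $\langle U\rangle\le0$. By Eq. (2), $U\ge\sum_{i<j}\varphi_{z_{ij}+1}-CN$. In terms of the Fourier components $\rho_1,\rho_2$ of the layer densities, this gives

$$
\frac1A\sum_{\mathbf q\ne0}\frac{e^{-q}(1-e^{-qd})}{q}\,\langle|\rho_1|^2+|\rho_2|^2\rangle\le CN .
$$

If $\hat f$ is smooth and compactly supported, the sum $d^{-2}\sum_if(\mathbf r_i/d)$ over one layer therefore has variance $O(1/d)$. Its mean is $n\int f$. Approximation in $L^1$ extends the convergence in probability to every continuous $f$ of compact support. Approximation by products extends it to double sums with such kernels.

By Eq. (5), pairs with $R<\delta d$ or $R>d/\delta$ contribute only $O(\delta)$ to $\langle|H|\rangle/d$. The same holds for uniform layers. Thus, at fixed $\mathbf s/d$, each $H/d$ converges in probability to its continuum value, and by Eq. (17) it converges in mean square. That value is

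$$
n^2\iint\alpha(\mathbf r)\,v_z(\mathbf r-\mathbf r')\,\gamma(\mathbf r')\,d^2r\,d^2r' .
$$

Here $\alpha,\gamma$ are the divergences of the two profiles, with $z=0$ for fields on the same layer and $z=1$ otherwise. We have used $\int\nabla\nabla v_1\,d^2r=0$. The other terms of Eq. (16) are smaller by a factor $O(1/d)$, and Eq. (17) permits the limit to be taken under the integral over $\mathbf s/d$.

Now choose $\psi_0=\nabla f_1$ and $\chi_0=\nabla f_2$, with $f_1$ even and $f_2$ odd. Then $q^4\hat f_1\hat f_2^*=iw$, with $w$ real and odd. Writing $\int_q=\int d^2q/(2\pi)^2$, Parseval's identity gives

$$
\langle D_\psi D_\chi F_x\rangle\to n^2\!\int_qq_x\hat v_1w,\qquad
\frac{\langle B^2\rangle}{A\Gamma^2d^4}\to n^4\!\int_q(\hat v_0^2-\hat v_1^2)\,w^2 .
$$

The ratio in Eq. (15) is largest for $w=q_x\hat v_1/(\hat v_0^2-\hat v_1^2)$. This choice can be approached arbitrarily closely. Cut $w$ off smoothly near $q=0$ and $q=\infty$, take $\hat f_1=1$ on its support and $\hat f_2^*=iw/q^4$, and approximate these Schwartz functions by compactly supported ones of the same parity. Therefore

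$$
\liminf\frac{\Gamma^2d^4}{A}\langle F_x^2\rangle\ge\int_q\frac{q_x^2}{e^{2q}-1}=\frac{\pi^3}{960}.
$$

Along the axes of the cell $\langle F_x^2\rangle=\langle F_y^2\rangle$, so Eq. (3) yields Eq. (18).

The charge has dropped out of Eq. (18), as it does from the thermal Casimir force between conductors [15]. The perfect-screening form $S_{12}\simeq-(q/2\Gamma)e^{-qd}/(1-e^{-2qd})$ gives exactly the same coefficient. We therefore expect it to be optimal, although we have not proved a matching upper bound.

**6.** *Under the exact Newtonian dynamics, for $k\le c\,\Omega^2$, a fraction at least $c\,\Omega^4$ of the out-of-phase $f$-sum-rule weight lies at $\omega^2\ge\Omega^2/3$.*

By the continuity equation, this weight is the normalized spectrum of $J=\sum_i\tau_ip_{ix}e^{ikx_i}$, where $\tau_i=\pm1$ labels the layer. Its second moment is $m_2=\omega_{L-}^2(k)+3k^2/\Gamma$, the third-moment sum rule [4]. Here $\omega_{L-}^2=\langle H(\psi^*,\psi)\rangle/2N$, with $\psi=\tau\hat{\mathbf x}e^{ikx}$, is the QLCA expression with exact correlations. By Eq. (5),

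$$
|\omega_{L-}^2(k)-\Omega^2|\le Ck^2\langle M_i(1/k)\rangle\le Ck,
$$

so $m_2\ge2\Omega^2/3$ in the stated range. With $f_i=-\partial U/\partial x_i$,

$$
\ddot J=\sum_i\tau_ie^{ikx_i}\big(\dot f_i+3ikp_{ix}f_i-k^2p_{ix}^3\big).
$$

At fixed positions, each of the three sums is a sum of independent centered functions of the momenta. In the first, the coefficient of $\mathbf p_j$ is at most $C\sum_lR_{jl}^{-3}$. In the second, $\langle f_i^2\rangle=\langle\partial_{x_i}^2U\rangle/\Gamma\le C$. Hence $\langle|\ddot J|^2\rangle\le CN/\Gamma$. Since $\langle|J|^2\rangle=2N/\Gamma$, the fourth moment obeys $m_4\le C$. The Paley-Zygmund inequality places weight at least $m_2^2/(4m_4)$ at $\omega^2\ge m_2/2$, as claimed.

For $d\le0.2$, both this fraction and the threshold frequency are bounded below independently of $\Gamma$ and $N$. At any $d$, item 6 excludes a spectrum whose entire weight collapses onto an acoustic branch as $k\to0$, as it does in the RPA and in the long-wavelength form of Ref. [10].

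These results do not determine the damping. They prove neither a sharp peak nor the absence of low-frequency weight, and diffusive weight is expected in a liquid. The constants $c$, $C$, $d_1$ and $\Gamma_0$ have not been evaluated, so we do not reproduce the numerical range of the upturn in Ref. [5]. We add nothing on the finite-$k$ stability discussed there.

No assumption about the phase was made, so the bounds apply to the solid as well. A randomly divided triangular lattice at $d=0$, with spacing $b_0$ and the standard lattice sum $\sum R^{-3}=11.03\,b_0^{-3}$, has $\Omega^2=1.13\,\omega_0^2$. The constant in Eq. (12) is within 6% of this value.

Equations (11), (12) and (18) can be tested in simulations, since $\Omega^2$ is the measurable force variance in Eq. (3). The sum rule also provides a parameter-free check on any approximate set of pair correlation functions.

To summarize, the sum-rule gap of the classical bilayer is nonzero at every separation, is of order $\omega_0$ for close layers, and is nonmonotonic at strong coupling. It decays no faster than $d^{-2}$ and is accompanied by a finite fraction of the exact spectral weight.
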